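# Radiative equilibrium with opacities depending on position, frequency and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary temperature of a body that exchanges heat only by radiation. Jang and Velázquez proved existence for temperature-independent coefficients. Demattè, Jang and Velázquez extended this to coefficients of the product form $Q(\nu)\alpha(T)$ in strictly convex domains. We remove the product structure and assume no monotonicity or smallness. We allow arbitrary bounded domains, position-dependent coefficients and finite-energy data.

We assume a growth condition, which cannot be omitted, and a non-flatness condition, which holds for product, analytic, spline-interpolated and generic opacities. A second theorem covers unbounded opacities such as Kramers' law. We also show that uniqueness fails even for grey opacities, and that for non-product opacities every solution may be discontinuous.

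## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded open set of diameter $D$, and put $X=\Omega\times\mathbb S^2\times\mathbb R_+$. We normalize $dn$ to have mass one and write $\langle f\rangle=\int_{\mathbb S^2}f\,dn$. The letter $t$ always denotes a value of the temperature. In suitable units the Planck function is
$$B_\nu(t)=\frac{\nu^3}{e^{\nu/t}-1},\qquad B_\nu(0)=0,\qquad \int_0^\infty B_\nu(t)\,d\nu=c_0t^4 .$$

The body is a Borel set $\Omega_0\subset\Omega$ of positive measure. The absorption coefficient $a(x,\nu,t)$, the scattering coefficient $s(x,\nu,t)$ and the scattering kernel $k(x,\nu,t,n,n')$ are nonnegative Borel functions. They are continuous in $t$, vanish for $x\notin\Omega_0$, and satisfy
$$\int_{\mathbb S^2}k(x,\nu,t,n,n')\,dn=s(x,\nu,t)\quad\text{for all }n'. \tag{1.1}$$

We seek a temperature $T:\Omega_0\to[0,\infty)$ and an intensity $I(x,n,\nu)\ge0$ such that
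$$n\cdot\nabla_xI=a\,(B_\nu(T)-I)+\int_{\mathbb S^2}k\,I(x,n',\nu)\,dn'-sI, \tag{1.2}$$
$$\operatorname{div}_x\int_0^\infty\langle nI\rangle\,d\nu=0. \tag{1.3}$$
The coefficients are evaluated at $t=T(x)$. The incoming intensity on $\partial\Omega$ is a given Borel function $g(y,n,\nu)\ge 0$.

The usual problem has $\Omega_0=\Omega$. Taking $\Omega$ to be a ball around $\Omega_0$ describes a non-convex body in vacuum whose parts irradiate one another.

Put $\tau(x,n)=\inf\{r>0:x-rn\notin\Omega\}$ and
$$g^\sharp(x,n,\nu)=g(x-\tau(x,n)n,n,\nu),\qquad A_0f(x,n,\nu)=\int_0^{\tau(x,n)}f(x-rn,n,\nu)\,dr .$$
For a spectrum $J=J(\nu)$, define the emission and the net cooling by
$$\mathcal E(x,t)=\int_0^\infty a(x,\nu,t)B_\nu(t)\,d\nu,\qquad \Phi(x,t,J)=\mathcal E(x,t)-\int_0^\infty a(x,\nu,t)J(\nu)\,d\nu .$$

**Definition.** A *solution* is a measurable pair $(T,I)$ with $T,I\ge0$ and the following properties.

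- The functions $I$, $(a+s)I$ and $aB_\nu(T)$ belong to $L^1(X)$.
- $I=g^\sharp+A_0f$, where $f$ is the right side of (1.2).
- For a.e. $x\in\Omega_0$,
$$\Phi\big(x,T(x),\langle I\rangle(x,\cdot)\big)=0. \tag{1.4}$$

Thus (1.2) and the boundary condition hold along almost every chord of $\Omega$, and (1.2) holds in distributions. By (1.1), the left side of (1.4) equals $\int\langle f\rangle\,d\nu$. Hence (1.4) is equivalent to (1.3).

### 1.2 Previous results

Jang and Velázquez [JV] treat convex $C^1$ domains and coefficients depending only on $\nu$. They obtain existence, and uniqueness when there is no scattering. They leave aside non-convex domains and coefficients depending on $x$ or $T$. Golse and Pironneau [GPi] prove existence and uniqueness results for temperature-independent coefficients, including isotropic scattering.

The strongest existence result I know for temperature-dependent coefficients is due to Demattè, Jang and Velázquez [DJV, Theorems 1.1 and 1.2]. They obtain a bounded solution under these assumptions:

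- $\Omega=\Omega_0$ is convex and $C^1$, with strictly positive curvature.
- $g=g(n,\nu)$, and $\int g\,d\nu$ is bounded.
- The coefficients are *pseudo-grey*: $a=Q_a(\nu)\alpha^a(t)$, and either $s=0$ or $s=Q_s(\nu)\alpha^s(t)$. These products are bounded, strictly positive and $C^1$ in $t$.
- $k=sK(n,n')$, with $K$ rotationally symmetric and $C^1$.

These theorems do not address uniqueness. Earlier work on the time-dependent and half-space problems relies on monotonicity [Me, GPe, G] or on a grey opacity [BGPS].

The product form matters for a specific reason. The factor $\alpha^a(T)$ cancels from (1.4), which then determines $T(x)$ uniquely and continuously from the radiation at $x$. For a general opacity, (1.4) can have several roots, as is known in astrophysics [HBS]. Compactness of the mean intensity then gives no compactness of the temperature.

### 1.3 New results

Let $\bar a(x,t)=\|a(x,\cdot,t)\|_{L^\infty(\mathbb R_+)}$. We use two hypotheses, each required for a.e. $x\in\Omega_0$. Intervals always have positive length.

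**(C)** $\bar a(x,t)>0$ for $t>0$, and $\mathcal E(x,t)/\bar a(x,t)\to\infty$ as $t\to\infty$.

**(N)** For each $0\le J\in L^1(\mathbb R_+)$, the function $\Phi(x,\cdot,J)$ does not vanish identically on any interval.

For bounded $a$, condition (C) holds uniformly in $x$ if $a$ is pseudo-grey. It also does so if $a\ge c>0$ on a fixed set of frequencies of positive measure.

**Theorem 1.** *Assume $a+s\le M$ and $k\le M$ for some constant $M$, and assume (C) and (N). Then a solution exists for every $g\ge0$ with $g^\sharp\in L^1(X)$. Moreover, every solution has the following properties.*

1. *If $\int\langle g^\sharp\rangle d\nu\in L^p(\Omega)$, where $1\le p\le\infty$, then $\int\langle I\rangle d\nu\in L^p(\Omega)$.*
2. *If $\int g\,d\nu$ is bounded, then $\int I\,d\nu\in L^\infty(\Omega\times\mathbb S^2)$. If also (C) is uniform in $x$, then $T\in L^\infty(\Omega_0)$.*

On a Lipschitz domain, $\|g^\sharp\|_1$ is at most $D$ times the incoming energy flux. So all finite-energy data are allowed.

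The next theorem allows unbounded coefficients, which need only be defined for $t\in[T_-,T_+]$.

**Theorem 2.** *Let $0\le T_-<T_+<\infty$. For $t\in[T_-,T_+]$, assume that $\int k\,dn'=s$ for all $n$ and that*
$$a+s\le m(\nu),\qquad \int_0^\infty m(\nu)B_\nu(T_+)\,d\nu<\infty .$$
*Assume also:*

**(N′)** *For a.e. $x\in\Omega_0$ and each $J$ with $B_\nu(T_-)\le J\le B_\nu(T_+)$, the function $\Phi(x,\cdot,J)$ does not vanish identically on any subinterval of $[T_-,T_+]$.*

*If $B_\nu(T_-)\le g\le B_\nu(T_+)$, there is a solution with $T_-\le T\le T_+$ and $B_\nu(T_-)\le I\le B_\nu(T_+)$.*

The non-flatness conditions hold for wide classes of opacities.

**Proposition 3.**

(a) (Analytic opacities.) *Let $a=\beta(x,t)\,b(x,\nu,t)$ with $\beta>0$. Suppose that, for each $x\in\Omega_0$, the functions $b(x,\nu,\cdot)$ extend holomorphically to a common neighbourhood of $(0,\infty)$, where they are locally bounded uniformly in $\nu$. Then (C) implies (N).*

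*In the setting of Theorem 2, (N′) holds if $a>0$ for $x\in\Omega_0$ and such extensions exist near $(T_-,T_+)$ with local bounds $|b|\le Cm(\nu)$.*

(b) (Interpolated tables.) *Let $a$ be bounded, with $\bar a>0$ on $\Omega_0\times(0,\infty)$. Suppose $a$ is piecewise polynomial in $t$ of degree at most three, with a locally finite set of knots independent of $\nu$. Then (N) holds.*

(c) (Generic opacities.) *Let $\mathcal A$ consist of the bounded Borel functions $a$ on $\Omega_0\times\mathbb R_+\times[0,\infty)$ that have $\inf a>0$ and are uniformly continuous in $t$, uniformly in $(x,\nu)$. Give $\mathcal A$ the supremum metric. Then (C) holds on all of $\mathcal A$, and (N) holds on a dense $G_\delta$ subset.*

Taking $b=Q_a(\nu)$ and $\beta=\alpha^a(t)$ in (a) shows that Theorem 1 contains both existence theorems of [DJV].

Theorem 2 and (a) apply, for $T_->0$, to Kramers' opacity
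$$a=\kappa(x)\,t^{-1/2}\nu^{-3}(1-e^{-\nu/t}),\qquad 0<\kappa\le\kappa_0,$$
with Thomson or Rayleigh scattering. One takes $m=C(\nu^{-2}+\nu^4)$. This opacity is neither bounded nor pseudo-grey.

Our last theorem shows the limits of any existence theory for this problem.

**Theorem 4.** *Let $\Omega_0=\Omega$ and $s=k=0$.*

(a) (Condition (C) cannot be omitted.) *The bounded, positive, smooth opacity $a=e^{-t^2/\nu}$ satisfies (N). For $g=\gamma(1+\nu)^{-2}$ with $\gamma$ large, there is no solution.*

(b) (Non-uniqueness in the grey case.) *There are an ellipsoid $\Omega$ and data $g=G(n)B_\nu(1)$, with $G$ smooth and positive, having the following property. For each $N$ there is a smooth nondecreasing opacity $a(t)$, bounded between positive constants, for which there are at least $N$ solutions with continuous temperature.*

(c) (Discontinuous solutions.) *Let $\Omega$ be the unit ball. There are an opacity $a(\nu,t)$, entire in $t$ and satisfying the hypotheses of Theorem 1, and data $g_1,g_2$ with bounded $\int g_i\,d\nu$, such that:*

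- *for $g_1$ and every Borel set $F\subset\Omega$, some solution has $T\in[2,3]$ on $F$ and $T\in[4,5]$ on $\Omega\setminus F$;*
- *for $g_2$, no solution has a continuous temperature.*

By (a), the theorem of [DJV] becomes false if its product assumption is simply deleted. By (b), uniqueness fails under its hypotheses. By (c), the set of equilibrium temperatures need not be compact even for convergence in measure.

**Method.** We keep only the roots of (1.4) at which $\Phi$ crosses from negative to positive values. These roots persist under perturbation. A selection theorem then picks one at each $x$, so that the resulting function depends continuously in $L^1$ on the radiation field.

The idea of solving implicit equations through a lower semicontinuous part of the zero set is due to Ricceri [R]; see also Marano [Ma]. The selection theorem is due to Fryszkowski [F] and Bressan–Colombo [BC].

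## 2. Linear transport and compactness

This section adapts standard tools to arbitrary open sets. Compare [ES] for the linear theory and [GLPS] for velocity averaging.

Fix a measurable $T$ and evaluate the coefficients at $T(x)$. Write $\sigma=a+s$ and $Sf=\int kf(n')\,dn'$, and put
$$Pg=g^\sharp e^{-\int_0^\tau\sigma(x-rn)dr},\qquad Af=\int_0^\tau e^{-\int_0^r\sigma(x-r'n)dr'}f(x-rn,n,\nu)\,dr .$$
Solving the ordinary differential equation on each chord shows that $I=g^\sharp+A_0(Q-\sigma I)$ is equivalent to $I=Pg+AQ$.

Suppose $\sigma\le M$, and put $\theta=1-e^{-MD}$. On a chord of length $L\le D$,
$$\int_r^L\sigma(r')e^{-\int_r^{r'}\sigma}\,dr'=1-e^{-\int_r^L\sigma}\le\theta .$$
Fubini's theorem and (1.1) therefore give
$$\|Af\|_1\le D\|f\|_1,\qquad \|\sigma Af\|_1\le\theta\|f\|_1,\qquad \|Sf\|_1\le\|sf\|_1. \tag{2.1}$$

**Lemma 5.** *Assume $a+s\le M$ and $g^\sharp,q\in L^1(X)$.*

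(a) *The problem $n\cdot\nabla I+\sigma I=SI+q$ with inflow $g$ has a unique solution in $L^1(X)$. It is given by*
$$I=\sum_{j\ge0}(AS)^j(Pg+Aq),\qquad \|(AS)^j\|\le DM\theta^{j-1}\quad(j\ge1). \tag{2.2}$$
*It is nonnegative if $g,q\ge0$. If $g=0$, then $\|I\|_1\le De^{MD}\|q\|_1$.*

(b) *If $T_j\to T$ a.e. and $q_j\to q$ in $L^1$, the corresponding solutions converge in $L^1$.*

*The same statements hold at a fixed frequency in $L^1(\Omega\times\mathbb S^2)$.*

*Proof.* The problem reads $I=Pg+Aq+ASI$, and (2.1) gives $\|SA\|\le\theta$. This yields (2.2), uniqueness and positivity. For $g=0$ we have $I=A\sum_j(SA)^jq$, which gives the last bound in (a).

In (b), the difference $I_j-I$ solves the problem with temperature $T_j$, zero inflow and source
$$q_j-q+(S_j-S)I-(\sigma_j-\sigma)I .$$
By (1.1) and Scheffé's lemma, $\int|k_j-k|\,dn\to0$ a.e., and this quantity is at most $2M$. So the source tends to zero in $L^1$ by dominated convergence. Now apply (a). ∎

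Call a family $\mathcal F\subset L^1$ *uniformly integrable* (UI) if for every $\delta>0$ there is $0\le h\in L^1$ with $\|(|f|-h)_+\|_1\le\delta$ for all $f\in\mathcal F$. By the Dunford–Pettis theorem, this is equivalent to relative weak compactness. The property is preserved by sums, pointwise domination, uniform approximation in $L^1$, and a fixed bounded linear operator between $L^1$ spaces.

**Lemma 6.** *Let $g^\sharp\in L^1(X)$ and let $\mathcal F\subset L^1(X)$ be UI. Let $Y$ be the weak closure in $L^1(\Omega\times\mathbb R_+)$ of*
$$Y_0=\{\langle g^\sharp+A_0f\rangle:f\in\mathcal F\}.$$
*Then $Y$ is compact and metrizable in the weak topology. For every bounded measurable $\psi(x,\nu)$, the map $L_\psi J=\int\psi J\,d\nu$ is continuous from $Y$ to $L^1(\Omega)$ with its norm topology.*

*Proof.* The family $Y_0$ is UI, and weakly compact subsets of a separable Banach space are metrizable. This proves the first claim.

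Consider $V=\langle A_0\,\cdot\,\rangle:L^2(\Omega\times\mathbb S^2)\to L^2(\Omega)$. Its adjoint is $V^*\varphi(x,n)=\int_0^{\tau(x,-n)}\varphi(x+rn)\,dr$. Hence
$$VV^*\varphi(x)=\Big\langle\int_{-\tau(x,n)}^{\tau(x,-n)}\big(\tau(x,n)+\min(r,0)\big)\varphi(x+rn)\,dr\Big\rangle .$$
This is an integral operator whose kernel is bounded by $D/(2\pi|x-y|^2)$. The part with $|x-y|<\eta$ has norm at most $2D\eta$, and the rest is Hilbert–Schmidt. So $VV^*$ is compact, and therefore $V$ is compact.

A UI family in $L^1(\Omega\times\mathbb S^2)$ lies within any prescribed $L^1$ distance of a bounded subset of $L^2$. Since $V$ is also bounded on $L^1$, it maps UI families to relatively compact subsets of $L^1(\Omega)$.

If $\psi=\psi_1(x)\psi_2(\nu)$ with bounded factors, then
$$L_\psi\langle A_0f\rangle=\psi_1\,V\Big(\int\psi_2f\,d\nu\Big).$$
So $L_\psi Y_0$ is relatively compact for such $\psi$, and for finite sums of them.

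By averaging over dyadic cubes, any bounded $\psi$ is the a.e. limit of uniformly bounded finite sums $\psi_j$ of this kind. Since $Y_0$ is UI, $L_{\psi_j}\to L_\psi$ uniformly on $Y_0$. Thus the norm closure $K$ of $L_\psi Y_0$ is compact.

The map $L_\psi$ is weakly continuous and $K$ is weakly closed, so $L_\psi Y\subset K$. On $K$ the weak and norm topologies coincide. ∎

## 3. A fixed point principle

A set $H\subset L^1(\Omega_0)$ is *decomposable* if $1_Fu+1_{\Omega_0\setminus F}v\in H$ whenever $u,v\in H$ and $F$ is measurable. We use the following published result, which applies because Lebesgue measure on $\Omega_0$ is finite and nonatomic.

**Selection theorem** ([F], [BC]). *Let $Y$ be a compact metric space. For each $y\in Y$, let $H(y)\subset L^1(\Omega_0)$ be nonempty, closed and decomposable. Suppose $H$ is lower semicontinuous, that is, $\operatorname{dist}(u,H(y_j))\to0$ whenever $y_j\to y$ and $u\in H(y)$. Then there is a continuous map $h:Y\to L^1(\Omega_0)$ with $h(y)\in H(y)$ for all $y$.*

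Let $\mathcal U=\{u\in L^1(\Omega_0):0\le u\le1\}$, with the norm topology.

**Proposition 7.** *Let $Y$ be a compact metric space and let $\Lambda:\mathcal U\to Y$ be continuous. For $y\in Y$, let $\phi_y:\Omega_0\times[0,1]\to\mathbb R$ be measurable in the first variable and continuous in the second. Assume:*

1. *For each $v\in[0,1]$, the map $y\mapsto\phi_y(\cdot,v)$ is continuous for convergence in measure.*
2. *For each $y$ and a.e. $x$, we have $\phi_y(x,0)\le0\le\phi_y(x,1)$, and $\phi_y(x,\cdot)$ does not vanish identically on any interval.*

*Then some $u\in\mathcal U$ satisfies $\phi_{\Lambda u}(x,u(x))=0$ a.e.*

*Proof.* Extend $\phi_y(x,v)$ by $\phi_y(x,0)+v$ for $v<0$, and by $\phi_y(x,1)+v-1$ for $v>1$. The extension is negative for $v<0$ and positive for $v>1$. Assumption 1 now holds for all real $v$.

Let $Z_y(x)$ be the set of $v\in\mathbb R$ such that every neighbourhood of $v$ contains points $p,p'$ with
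$$p<p',\qquad \phi_y(x,p)<0<\phi_y(x,p'). \tag{3.1}$$
This is a closed subset of $[0,1]$, and it consists of zeros of $\phi_y(x,\cdot)$. Therefore
$$H(y)=\{u\in\mathcal U:u(x)\in Z_y(x)\text{ a.e.}\}$$
is closed and decomposable.

*Claim.* If measurable functions $p(x),p'(x)$ satisfy (3.1) a.e., then some $u\in H(y)$ satisfies $p\le u\le p'$.

Fix an enumeration of $\mathbb Q$. Let $r(x)$ be the first rational in the open middle third of $[p(x),p'(x)]$ with $\phi_y(x,r)\ne0$. It exists by assumption 2 and continuity, and it is measurable in $x$.

Replace $p$ by $r$ where $\phi_y(x,r)<0$, and replace $p'$ by $r$ elsewhere. This preserves (3.1) and multiplies the length of the interval by at most $2/3$. On iterating, the endpoints converge to a measurable function $u$ with $u(x)\in Z_y(x)$. This proves the claim.

Taking $p=-1$ and $p'=2$ shows that $H(y)\ne\emptyset$.

*Lower semicontinuity.* Let $y_j\to y$, $u\in H(y)$ and $\delta>0$. Enumerate $\mathbb Q^2$. For a.e. $x$, let $(p(x),p'(x))$ be the first pair that satisfies (3.1) and has both entries within $\delta$ of $u(x)$.

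These functions are measurable and take countably many values. Assumption 1 therefore gives
$$\phi_{y_j}(x,p(x))\to\phi_y(x,p(x)),\qquad \phi_{y_j}(x,p'(x))\to\phi_y(x,p'(x))$$
in measure. The inequalities in (3.1) are strict, so the set $F_j$ on which they fail for $y_j$ satisfies $|F_j|\to0$.

Apply the claim to $y_j$, using $(p,p')$ outside $F_j$ and $(-1,2)$ on $F_j$. This gives $u_j\in H(y_j)$ with
$$\|u_j-u\|_1\le\delta|\Omega_0|+|F_j| .$$
Since $\delta$ is arbitrary, $H$ is lower semicontinuous.

Let $h$ be a continuous selection of $H$. The continuous map $h\circ\Lambda$ sends the closed convex set $\mathcal U$ into its compact subset $h(Y)$. By Schauder's theorem it has a fixed point $u$. Then $u\in H(\Lambda u)$, as required. ∎

## 4. Existence

### 4.1 Proof of Theorem 1

Write $\rho_0=\int\langle g^\sharp\rangle d\nu$ and $\rho=\int\langle I\rangle d\nu$.

**Step 1: a pointwise a priori bound.** We construct $\bar\rho\in L^1(\Omega)$, with $\bar\rho\ge1$ and depending only on $M$, $\Omega$ and $g$, with the following property.

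> (∗) Let $T$ be measurable with $\mathcal E(\cdot,T)\in L^1$, and let $I$ be given by Lemma 5 with $q=aB_\nu(T)$. If $\mathcal E(x,T)\le\int a\langle I\rangle d\nu$ a.e., then $\rho\le\bar\rho$ a.e.

For such $T$ and $I$, put $Q=aB_\nu(T)+SI$, so that $I=Pg+AQ$. The assumed inequality and (2.1) give
$$\|Q\|_1\le\|aI\|_1+\|sI\|_1=\|\sigma I\|_1\le M\|g^\sharp\|_1+\theta\|Q\|_1 .$$
Hence $\|Q\|_1\le Me^{MD}\|g^\sharp\|_1$, and
$$\|\rho\|_1\le(1+DMe^{MD})\|g^\sharp\|_1. \tag{4.1}$$

Since $a,k\le M$, we also have $\int Q\,d\nu\le2M\rho$ pointwise. Thus
$$\int I\,d\nu\le\int g^\sharp d\nu+2M\int_0^\tau\rho(x-rn)\,dr. \tag{4.2}$$
Averaging over $n$ gives
$$\rho\le\rho_0+W\rho,\qquad W\rho(x)=\frac M{2\pi}\int_\Omega\frac{\rho(y)}{|x-y|^2}\,dy .$$

The function $|x|^{-2}$ is locally in $L^{4/3}$. By Young's inequality, $W$ is bounded on each $L^p(\Omega)$, and it is bounded at each step of the chain
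$$L^1\to L^{4/3}\to L^2\to L^4\to L^\infty .$$
Iterating gives $\rho\le\sum_{j=0}^3W^j\rho_0+W^4\rho$. By (4.1), property (∗) holds with
$$\bar\rho=1+\sum_{j=0}^3W^j\rho_0+C(M,D)\|g^\sharp\|_1 .$$

Every solution satisfies the hypotheses of (∗). This proves assertion 1 and, by (4.2), the bound on $\int I\,d\nu$ in assertion 2. Equation (1.4) gives $\mathcal E(x,T)\le\bar a(x,T)\|\rho\|_\infty$, which bounds $T$ when (C) is uniform.

**Step 2: a truncated radiation map.** By (C), for a.e. $x\in\Omega_0$ there is a least positive integer $\bar T(x)$ with
$$\mathcal E(x,\bar T(x))\ge\bar\rho(x)\,\bar a(x,\bar T(x)). \tag{4.3}$$
The function $\bar T$ is measurable. For $u\in\mathcal U$, put $T_u=u\bar T$ and
$$q_u=\frac{M\bar\rho}{\max\{M\bar\rho,\ \mathcal E(x,T_u)\}}\;a(x,\nu,T_u)B_\nu(T_u),$$
extended by zero outside $\Omega_0$. Let $I_u$ be the solution from Lemma 5 with temperature $T_u$, source $q_u$ and inflow $g$. Set $\Lambda u=\langle I_u\rangle$.

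The family $\{q_u\}$ is UI. Indeed, $q_u\le MB_\nu(N)$ where $\bar T\le N$. The integral of $q_u$ over the remaining set is at most $M\int_{\{\bar T>N\}}\bar\rho$, which tends to zero as $N\to\infty$.

Let $Rf=MA_0\langle f\rangle$. The $j$-th term of the series (2.2) for $I_u$ lies between $0$ and $R^j(g^\sharp+A_0q_u)$. The series converges in $L^1$ uniformly in $u$, so $\{I_u\}$ is UI.

We have $I_u=g^\sharp+A_0f_u$, where
$$f_u=q_u+SI_u-\sigma I_u,\qquad |f_u|\le q_u+M\langle I_u\rangle+MI_u .$$
Thus $\{f_u\}$ is UI. Let $Y$ be the compact space that Lemma 6 associates with this family. Its elements are nonnegative, and $\Lambda\mathcal U\subset Y$.

If $u_j\to u$ a.e., then $q_{u_j}\to q_u$ a.e., and hence in $L^1$ by Vitali's theorem. Lemma 5(b) gives $I_{u_j}\to I_u$ in $L^1$. Every $L^1$-convergent sequence has an a.e. convergent subsequence, so $\Lambda$ is continuous.

**Step 3: the energy balance.** For $J\in Y$ define
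$$\lambda_J(x)=\frac{\bar\rho(x)}{\max\{\bar\rho(x),\ \int J(x,\nu)\,d\nu\}},\qquad \phi_J(x,v)=\Phi\big(x,\,v\bar T(x),\,\lambda_J(x)J(x,\cdot)\big).$$
This function is continuous in $v$ by dominated convergence.

Assumption 1 of Proposition 7 follows from Lemma 6, applied with $\psi=1$ and with $\psi=a(x,\nu,v\bar T(x))$.

For assumption 2, we have $\phi_J(x,0)\le0$ because $B_\nu(0)=0$. Since $\lambda_J\int J\,d\nu\le\bar\rho$, inequality (4.3) gives $\phi_J(x,1)\ge0$. Non-flatness is (N).

Proposition 7 now gives $u\in\mathcal U$ such that, with $J=\Lambda u$,
$$\mathcal E(x,T_u)=\lambda_J(x)\int a(x,\nu,T_u)J(x,\nu)\,d\nu\quad\text{a.e.} \tag{4.4}$$

**Step 4: removing the truncations.** The right side of (4.4) is at most $M\bar\rho$. Hence $q_u=aB_\nu(T_u)$ and $\mathcal E(\cdot,T_u)\in L^1$.

Since $\lambda_J\le1$, property (∗) applies and gives $\int J\,d\nu\le\bar\rho$. So $\lambda_J=1$, and (4.4) is (1.4). Thus $(T_u,I_u)$ is a solution. ∎

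### 4.2 Proof of Theorem 2

For $u\in\mathcal U$ put $T_u=T_-+(T_+-T_-)u$. For a.e. $\nu$, apply Lemma 5 at that frequency, with $M=m(\nu)$ and $q=aB_\nu(T_u)$. The resulting function $I_u$ is jointly measurable by (2.2).

Since $\int k\,dn'=s$, the function $B_\nu(T_+)-I_u$ solves the linear problem with source $a\,(B_\nu(T_+)-B_\nu(T_u))\ge0$ and nonnegative inflow. It is therefore nonnegative. The same argument applies to $I_u-B_\nu(T_-)$. Hence
$$B_\nu(T_-)\le I_u\le B_\nu(T_+),\qquad |f_u|\le m(\nu)B_\nu(T_+), \tag{4.5}$$
where $f_u$ is the right side of (1.2).

So $\{f_u\}$ is UI, and Lemma 6 gives a compact space $Y$. Its elements lie between $B_\nu(T_-)$ and $B_\nu(T_+)$. The map $\Lambda u=\langle I_u\rangle$ is continuous by Lemma 5(b) at each frequency and dominated convergence in $\nu$.

Put
$$\phi_J(x,v)=\Phi\big(x,\ T_-+(T_+-T_-)v,\ J(x,\cdot)\big).$$
It is continuous in $v$ by dominated convergence. The bounds on $J$ give the sign conditions at $v=0$ and $v=1$, and (N′) gives non-flatness.

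Replacing $a$ by $\min(a,N)$ changes $\int aJ\,d\nu$ by at most $\int_{\{m>N\}}mB_\nu(T_+)\,d\nu$. This tends to zero uniformly in $x$ and $J$, so Lemma 6 gives assumption 1. Proposition 7 yields the solution. ∎

## 5. Proof of Proposition 3

For $\operatorname{Re}z>0$, the function $B_\nu(z)$ is holomorphic and satisfies
$$|B_\nu(z)|\le B_\nu\big(1/\operatorname{Re}(1/z)\big), \tag{5.1}$$
because $|e^w-1|\ge e^{\operatorname{Re}w}-1$.

**(a)** By (5.1) and the bounds on $b$, the function
$$\Phi/\beta=\int b\,(B_\nu(t)-J)\,d\nu$$
is real analytic on $(0,\infty)$ in the first case, and on $(T_-,T_+)$ in the second. If $\Phi$ vanishes on a subinterval, it therefore vanishes on the whole interval.

In the first case this is impossible, since (C) gives $\Phi\ge\mathcal E-\bar a\|J\|_1>0$ for large $t$.

In the second case, continuity gives $\Phi(x,T_\pm,J)=0$. Since $a>0$ and $B_\nu(T_-)\le J\le B_\nu(T_+)$, this forces both $J=B_\nu(T_-)$ and $J=B_\nu(T_+)$ a.e. That is a contradiction.

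**(b)** Suppose $\Phi(x,\cdot,J)$ vanishes on an interval. After shrinking it, we have $a=\sum_{j=0}^3p_j(\nu)t^j$ there. The $p_j$ are bounded, by Lagrange interpolation. On this interval
$$\sum_{j=0}^3t^j\int p_jB_\nu(t)\,d\nu=\sum_{j=0}^3t^j\int p_jJ\,d\nu .$$
By analyticity the identity holds for all $t>0$. Its left side is $O(t^4)$ as $t\to0$, and its right side is a polynomial of degree at most three. So both sides vanish identically. Then $\mathcal E=0$ on the original interval, contradicting $\bar a>0$.

**(c)** Condition (C) is immediate. The set $\mathcal A$ is open in a Banach space, so it is a Baire space. For rationals $0<p<p'$ and $N\in\mathbb N$, define
$$d(a)=\inf\Big\{\max_{t\in[p,p']}|\Phi_a(x,t,J)|:\ x\in\Omega_0,\ J\ge0,\ \|J\|_1\le N\Big\}.$$
This function of $a$ is Lipschitz with constant $c_0p'^4+N$, so $\{d>0\}$ is open.

To prove density, extend $a\in\mathcal A$ evenly in $t$ and convolve in $t$ with a narrow Gaussian. The result $\tilde a\in\mathcal A$ is uniformly close to $a$. It is entire in $t$, and bounded on compact subsets of $\mathbb C$ uniformly in $(x,\nu)$.

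By (5.1), the functions $\Phi_{\tilde a}(x,\cdot,J)$ with $\|J\|_1\le N$ form a normal family on $\{\operatorname{Re}z>0\}$. At a fixed large $t_0$ they all satisfy
$$\Phi_{\tilde a}(x,t_0,J)\ge c_0t_0^4\inf\tilde a-N\sup\tilde a\ge1 .$$
If $d(\tilde a)=0$, a limit of such functions would vanish on $[p,p']$ but not at $t_0$. This contradicts the identity theorem.

So each of the countably many sets $\{d>0\}$ is open and dense. Condition (N) holds on their intersection. ∎

## 6. Proof of Theorem 4

### (a) Non-existence

The function $e^{-z^2/\nu}$ is bounded by one for $|\arg z|<\pi/4$. So $\Phi(\cdot,J)$ is analytic on $(0,\infty)$ and continuous at $0$. It is not identically zero, since $\Phi(0,J)=-\|J\|_1$ and $\Phi(t,0)>0$ for $t>0$. Hence (N) holds.

From $t^2/\nu+\nu/(2t)\ge\sqrt{2t}$ we get
$$\mathcal E(t)\le e^{-\sqrt{2t}}\int_0^\infty\frac{\nu^3e^{\nu/2t}}{e^{\nu/t}-1}\,d\nu=Ct^4e^{-\sqrt{2t}} .$$
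Since $a\le1$, any solution has $I\ge e^{-D}g$. Thus, for all $t\ge0$,
$$\int a(\nu,t)\langle I\rangle\,d\nu\ge\gamma e^{-D-1}\int_{t^2}^\infty\frac{d\nu}{(1+\nu)^2}=\frac{\gamma e^{-D-1}}{1+t^2}.$$
For large $\gamma$ this exceeds $\mathcal E(t)$ for every $t\ge0$. So (1.4) cannot hold.

### (b) Grey non-uniqueness

We find a body that, at small constant opacity, is everywhere hotter than in the transparent limit. Sufficiently different constant opacities then give disjoint temperature ranges.

Let $\Omega=\{x_1^2+x_2^2+9x_3^2<1\}$. The chord through $x\in\overline\Omega$ in direction $n$ has length
$$\ell(x,n)=\frac{2\sqrt{(n_1x_1+n_2x_2+9n_3x_3)^2+(1+8n_3^2)\,\omega(x)}}{1+8n_3^2},$$
where $\omega(x)=1-x_1^2-x_2^2-9x_3^2$. This function is continuous on $\overline\Omega\times\mathbb S^2$.

Put $n^*=(-n_1,-n_2,n_3)$. The function $r\mapsto\sqrt{r^2+c}$ is convex for $c\ge0$, and $1+8n_3^2\ge9n_3^2$. Therefore
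$$\frac{\ell(x,n)+\ell(x,n^*)}2\ge\frac{2|n_3|\sqrt{81x_3^2+9\omega(x)}}{1+8n_3^2}=\frac{9|n_3|}{1+8n_3^2}\,\ell(x,e_3).$$
Averaging over $n$ gives
$$\langle\ell\rangle(x)\ge\lambda\,\ell(x,e_3),\qquad \lambda=\int_0^1\frac{9\mu\,d\mu}{1+8\mu^2}=\frac98\log3>1 .$$
The function $\langle\ell\rangle$ is continuous and positive on $\overline\Omega$. Hence
$$\langle\ell\rangle-\ell(\cdot,e_3)\ge(1-\lambda^{-1})\min_{\overline\Omega}\langle\ell\rangle>0 .$$

Choose $G$ smooth, positive and even, with $\langle G\rangle=1$. Since $\ell(x,n)=\tau(x,n)+\tau(x,-n)$,
$$w(x):=\langle(1-G)\tau\rangle=\tfrac12\langle(1-G)\ell\rangle .$$
If $G$ is sufficiently concentrated near $\pm e_3$, uniform continuity of $\ell$ shows that $w$ lies between two positive constants. Fix such a $G$.

Let $T_\varepsilon$ be a bounded solution for the constant opacity $a=\varepsilon$, given by Theorem 1. Put $z=T_\varepsilon^4-1$. Integrating $I=Pg+A(\varepsilon B_\nu(T_\varepsilon))$ in $(n,\nu)$ and using (1.4) gives
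$$z=\langle(G-1)e^{-\varepsilon\tau}\rangle+K_\varepsilon z,\qquad K_\varepsilon z(x)=\int_\Omega\frac{\varepsilon e^{-\varepsilon|x-y|}}{4\pi|x-y|^2}\,z(y)\,dy .$$
The right side is continuous, so $T_\varepsilon$ has a continuous representative.

We have $\|K_\varepsilon\|_{L^\infty\to L^\infty}\le\varepsilon D$, and $\langle(G-1)e^{-\varepsilon\tau}\rangle=\varepsilon w+O(\varepsilon^2)$ uniformly. Hence $z=\varepsilon w+O(\varepsilon^2)$. So there are $0<c_1<c_2$ such that, for all small $\varepsilon$,
$$1+c_1\varepsilon\le T_\varepsilon^4\le1+c_2\varepsilon\quad\text{in }\Omega .$$

Choose small $\varepsilon_1<\dots<\varepsilon_N$ with $c_2\varepsilon_j<c_1\varepsilon_{j+1}$. The intervals $\{t\ge0:1+c_1\varepsilon_j\le t^4\le1+c_2\varepsilon_j\}$ are disjoint and in increasing order. Let $a:[0,\infty)\to[\varepsilon_1,\varepsilon_N]$ be smooth, nondecreasing, and equal to $\varepsilon_j$ on the $j$-th interval.

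Then $a(T_{\varepsilon_j})\equiv\varepsilon_j$. So $T_{\varepsilon_1},\dots,T_{\varepsilon_N}$ give $N$ distinct solutions for this one opacity.

### (c) Discontinuous solutions

For $\eta,\varepsilon\in(0,1)$, put
$$a_1(t)=\eta+\cos^2\frac{\pi t}2,\qquad a_2(t)=\eta+\sin^2\frac{\pi t}2,\qquad a=\varepsilon\big(a_11_{\{\nu<1\}}+a_21_{\{\nu\ge1\}}\big).$$
Then $\varepsilon\eta\le a\le2\varepsilon$. So (C) holds, and (N) follows from Proposition 3(a).

Let $b_1(t)=\int_0^1B_\nu(t)\,d\nu$ and $b_2(t)=\int_1^\infty B_\nu(t)\,d\nu$, and define
$$\Gamma(t)=b_1(t)+\frac{a_2(t)}{a_1(t)}\big(b_2(t)-b_2(1)\big).$$
The ratio $a_2/a_1$ equals $\eta/(1+\eta)$ at $t=2,4$, and $(1+\eta)/\eta$ at $t=3,5$. Fix $\eta$ so small that
$$\max\{\Gamma(2),\Gamma(4)\}<b_1(6)<\min\{\Gamma(3),\Gamma(5)\}. \tag{6.1}$$

Both data will equal $B_\nu(1)$ for $\nu\ge1$. For such data put $j(x)=\int_0^1\langle g^\sharp\rangle d\nu$. Directly from the definitions,
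$$\left|\frac{\Phi(t,J)}{\varepsilon a_1(t)}-\big(\Gamma(t)-j(x)\big)\right|\le\frac2\eta\int_0^\infty\big|J-\langle g^\sharp\rangle(x,\cdot)\big|\,d\nu. \tag{6.2}$$

**The data $g_1$.** Let $g_1=B_\nu(6)$ for $\nu<1$, so that $j\equiv b_1(6)$. Given $F$, put $t_F=2$ on $F$ and $t_F=4$ elsewhere.

Repeat the proof of Theorem 2 with $T_-=1$, $T_+=6$ and $m=2\varepsilon$, but set
$$T_u=t_F+u,\qquad \phi_J(x,v)=\Phi\big(t_F(x)+v,\,J(x,\cdot)\big).$$
Only the sign conditions need to be checked again. By (4.5), each $J\in Y$ satisfies $|J-g_1|\le2\varepsilon DB_\nu(6)$. For small $\varepsilon$, independent of $F$, (6.1) and (6.2) give $\phi_J(x,0)<0<\phi_J(x,1)$. Proposition 7 gives the required solution.

**The data $g_2$.** Choose $\gamma>0$ and then $\delta\in(0,1)$ so that
$$\frac\gamma2>\max_{[0,4]}\Gamma,\qquad \frac{\gamma\delta}2<b_1(3)\le\inf_{[3,\infty)}\Gamma .$$
For $\nu<1$, let $g_2=\gamma$ on the cap $\{y\in\partial\Omega:y_3>1-\delta\}$, and let $g_2=0$ on the rest of the sphere.

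Then $j(x)$ is $\gamma$ times the normalized solid angle of the cap seen from $x$. It is continuous in $\Omega$. Along the segment $x=re_3$, $0\le r\le1-\delta$, it increases from $\gamma\delta/2$ to $\gamma/2$.

By Step 1 of §4.1 with $M=2$, every solution satisfies $\int I\,d\nu\le C$, with $C$ independent of $\varepsilon$. Equation (1.4) gives $\mathcal E(T)\le2\varepsilon C$. Hence $\int|f|\,d\nu\le4\varepsilon C$, and so $\int|I-g_2^\sharp|\,d\nu\le4\varepsilon CD$. By (6.2),
$$|\Gamma(T(x))-j(x)|\le C'\varepsilon\quad\text{a.e.}, \tag{6.3}$$
with $C'$ independent of $\varepsilon$.

Suppose $T$ is continuous. Then (6.3) holds everywhere in $\Omega$. For small $\varepsilon$, the choice of $\gamma$ and $\delta$ forces $T(0)<3$ and $T((1-\delta)e_3)>4$. So there are $r_1<r_2$ with $T(r_1e_3)=3$ and $T(r_2e_3)=4$. Then
$$\Gamma(3)-C'\varepsilon\le j(r_1e_3)\le j(r_2e_3)\le\Gamma(4)+C'\varepsilon ,$$
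which contradicts (6.1) for small $\varepsilon$. ∎

## 7. Concluding remarks

**Uniqueness for temperature-independent coefficients.** The non-uniqueness above is caused by the dependence on $T$. Suppose the coefficients are independent of $t$, that $a+s\le M$, and that $\bar a>0$ on $\Omega_0$. The kernel $k$ may be unbounded. Then there is exactly one solution for each $g\ge0$ with $g^\sharp\in L^1(X)$.

To see this, take $0\le Q\in L^1(X)$ and put $I=Pg+AQ$. Define $T$ by (1.4), which is possible because $\mathcal E(x,\cdot)$ is an increasing homeomorphism of $[0,\infty)$. Set $\mathcal RQ=aB_\nu(T)+SI$. The fixed points of $\mathcal R$ correspond exactly to solutions.

The sign of $B_\nu(T)-B_\nu(T')$ does not depend on $\nu$. So (1.4) gives $\|aB_\nu(T)-aB_\nu(T')\|_1\le\|a(I-I')\|_1$. By (2.1),
$$\|\mathcal RQ-\mathcal RQ'\|_1\le\|\sigma A(Q-Q')\|_1\le\theta\|Q-Q'\|_1 ,$$
and Banach's theorem applies. This $L^1$ argument is in the spirit of [Me] and [GPi]. For bounded coefficients it adds uniqueness to [JV, Theorem 6.1].

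**What remains open.** I do not know whether (N) can be omitted from Theorem 1. It fails only when, on some temperature interval, $\mathcal E(x,\cdot)$ coincides exactly with a nonnegative superposition of the functions $a(x,\nu,\cdot)$. Proposition 3 shows that this is exceptional, but the proof does not cover it.
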